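\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title{Increasing unions of non-archimedean Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G22, 32E10, 32P05}
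\keywords{Stein spaces, Berkovich spaces, union problem, holomorphic hulls}

\begin{abstract}
We prove the Behnke--Stein theorem in non-archimedean geometry, in every
dimension and characteristic: an increasing union of Stein open subsets of a
smooth Stein space is Stein. The same holds for spaces which are \'etale over a
smooth Stein space or over projective space. For such spaces the density
condition in Kiehl's definition of a Stein space can therefore be omitted.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field which is complete for a non-trivial non-archimedean absolute
value. Following Kiehl \cite{Kiehl}, a $k$-analytic space without boundary is
called Stein if it is exhausted by affinoid domains $V_1\subset V_2\subset\dots$
such that the maps $\cO(V_{j+1})\to\cO(V_j)$ have dense image. The density is
what makes coherent cohomology vanish. An increasing union of Stein open subsets
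is again exhausted by affinoid domains, but the density may be lost. The
\emph{union problem} asks whether such a union is nevertheless Stein.

Over $\CC$ the answer is positive for open subsets of $\CC^n$ by the theorem of
Behnke and Stein \cite{BS}. It remains positive for unramified domains over
$\CC^n$, over a Stein manifold and over projective space, by work of Oka
\cite{Oka}, Docquier--Grauert \cite{DG} and Fujita \cite{Fujita}. For abstract
manifolds it is negative, as Forn{\ae}ss showed in \cite{For76,For77}.
Over $k$ the case of curves is covered by Liu and van der Put \cite{LvdP}. In
arbitrary dimension Maculan and Poineau \cite{MP} characterise Stein spaces by
holomorphic separability together with holomorphic convexity, and also by the
vanishing of coherent cohomology. Neither convexity nor vanishing passes formally
to increasing unions, and to our knowledge the problem has remained open even for
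open subsets of the affine plane. Our main result is the following.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth Stein space over $k$ and let $X$ be a $k$-analytic space
without boundary which admits an \'etale morphism to $Y$. If $X$ has an
exhaustion by affinoid domains, then $X$ is Stein.
\end{thm}

\begin{cor}\label{cor:BS}
Let $X_1\subset X_2\subset\dots$ be Stein open subsets of a smooth Stein space,
for example of $\bA^n$. Then $X=\bigcup_jX_j$ is Stein. In particular
$H^q(X,\mathcal F)=0$ for every coherent sheaf $\mathcal F$ on $X$ and every
$q>0$.
\end{cor}

No assumption is made on the characteristic, the residue field or the value group
of $k$, and the \'etale morphism may have infinite fibres. By passing to the
affine cone we also obtain a projective version.

\begin{thm}\label{thm:proj}
Theorem \ref{thm:main} remains true for $Y=\PP^n$.
\end{thm}

As in the complex case, one has to show that the holomorphic hulls of a compact
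set $K$ in the members of the exhaustion stay inside one compact subset of $X$.
For domains in $\CC^n$ this follows from the theorem of Cartan and Thullen
\cite{CT}, which keeps the hulls at a fixed distance from the boundary. That
estimate has a non-archimedean counterpart, but it no longer implies compactness.
For instance, every $k$-point of the open unit disc has distance $1$ from the
complement.

We replace the compactness argument by a count. Suppose that the hull of $K$ in
$V_{j+1}$ has a point outside $V_j$. Using the jets of order about $m$ at this
point we construct at least $m^n/n$ independent linear conditions, where
$n=\dim X$, which are satisfied by the functions on $V_{j+1}$ and violated by
functions on $V_j$. The violating functions have norm at most $C_jA^m$ near $K$.
We have no control over $C_j$, but $A$ does not depend on $j$. On the other hand,
a fixed neighbourhood of $K$ has room for only $O(m^n)$ such conditions. Letting
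$m$ tend to infinity removes the constants $C_j$ and bounds the number of times
the hull can escape. The bound $O(m^n)$ comes from a determinant estimate of a
familiar kind. It is modelled on Serre's estimate for Fredholm determinants
\cite{Serre} and on Laurent's interpolation determinants \cite{Laurent}, and it
corresponds to the entropy bounds for holomorphic functions in \cite{KT}. The
passage from $\bA^n$ to a general $Y$ uses the normal bundle, as in \cite{DG}.

In the last section we check that Forn{\ae}ss's examples work over $k$, so that
the morphism to $Y$ cannot be dispensed with. For singular $Y$ we obtain only the
partial statement of Corollary \ref{cor:singular}.

\section{Preliminaries on Stein spaces and hulls}
\subsection{Stein spaces}
Analytic spaces are Hausdorff $k$-analytic spaces in the sense of Berkovich, and
affinoid means strictly affinoid. We write $\bA^n$, $\PP^n$ and $\GG_m$ for the
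analytifications. Smooth and \'etale morphisms are defined by the Jacobian
criterion, as in rigid geometry. We denote by $\inte V$ the topological interior
of a subset $V$ and by $\norm{\cdot}_K$ the supremum seminorm on a compact set
$K$.

A Weierstrass domain of an affinoid space $V$ is a subset
$U=\{\abs{f_1}\le1,\dots,\abs{f_r}\le1\}$ with $f_i\in\cO(V)$. One has
\begin{equation}\label{eq:weier}
\cO(U)=\cO(V)\langle t_1,\dots,t_r\rangle/(f_1-t_1,\dots,f_r-t_r).
\end{equation}
An affinoid domain $U\subset V$ is a Weierstrass domain if and only if
$\cO(V)\to\cO(U)$ has dense image. The notion is transitive and stable under
inverse images by morphisms of affinoid spaces (cf.\ \cite[7.2 and 7.3.5]{BGR}).

\begin{defn}
Let $X$ be an analytic space without boundary. An \textbf{affinoid exhaustion} of
$X$ is a sequence of affinoid domains $(V_j)_{j\ge1}$ with
$V_j\subset\inte V_{j+1}$ and $X=\bigcup_jV_j$. It is a \textbf{Stein exhaustion}
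if each $V_j$ is a Weierstrass domain of $V_{j+1}$. The space $X$ is
\textbf{Stein} if it has a Stein exhaustion.
\end{defn}

\begin{rem}\label{rem:exh}
Let $X$ be an analytic space without boundary.
\begin{enumerate}[(i)]
\item $X$ has an affinoid exhaustion if and only if it is a countable union of
compact sets and every compact subset lies in an affinoid domain.
\item If $X$ is the union of an increasing sequence of Stein open subsets, then
$X$ has an affinoid exhaustion.
\item If $X$ has an affinoid exhaustion (resp.\ is Stein), then so has (resp.\
is) every closed analytic subspace of $X\times\bA^N$.
\end{enumerate}
\end{rem}
\begin{proof}
Point \textit{(i)} holds because $X$ is locally compact. It implies
\textit{(ii)}, since a compact set lies in one member of an increasing open
cover. For \textit{(iii)} intersect the subspace with the products of the $V_j$
with closed polydiscs of increasing radii.
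\end{proof}

\begin{thm}[{\cite[Satz 2.4]{Kiehl}}]\label{thm:kiehl}
Let $(V_j)$ be a Stein exhaustion of $X$ and let $\mathcal F$ be a coherent
sheaf. Then $\mathcal F(X)\to\mathcal F(V_j)$ has dense image for every $j$, and
$H^q(X,\mathcal F)=0$ for $q>0$.
\end{thm}

\subsection{Hulls}
\begin{defn}
Let $K\subset V$ be affinoid domains of an analytic space $X$. The \textbf{hull}
of $K$ in $V$ is
$$\widehat K_V:=\{x\in V\mid \abs{f(x)}\le\norm f_K\text{ for all }f\in\cO(V)\}.$$
We write $H(K):=\bigcup_V\widehat K_V$, where $V$ runs through the affinoid
domains of $X$ containing $K$.
\end{defn}

\begin{lem}\label{lem:hulls}
Let $K\subset V'\subset V$ be affinoid domains.
\begin{enumerate}[(i)]
\item $\widehat K_{V'}\subset\widehat K_V$, with equality if $V'$ is a
Weierstrass domain of $V$.
\item If $Z\subset V$ is compact and disjoint from $\widehat K_V$, then some
Weierstrass domain of $V$ contains $K$ and is disjoint from $Z$.
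\item Let $k'/k$ be a complete extension. Every point of $V_{k'}$ above
$\widehat K_V$ belongs to the hull of $K_{k'}$ in $V_{k'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion in \textit{(i)} is clear. If $V'$ is a Weierstrass domain, then its
defining inequalities hold on $\widehat K_V$, and equality follows from the
density of $\cO(V)$ in $\cO(V')$.

For \textit{(ii)} let $x\in Z$ and choose $f$ with $\norm f_K<\abs{f(x)}$. After
replacing $f$ by a scalar multiple of a power we have
$\norm f_K\le1<\abs{f(x)}$. Finitely many of the open sets $\{\abs f>1\}$ cover
$Z$, and the corresponding functions define the required domain.

For \textit{(iii)} fix a Banach algebra norm $\norm\cdot$ on $\cO(K)$ and give
$\cO(K_{k'})=\cO(K)\widehat\otimes_kk'$ the tensor product norm. Let
$B\subset\cO(K)$ be the image of $\cO(V)$ and let $x'$ lie above
$x\in\widehat K_V$. Evaluation at $x$ factors through a map of norm $\le1$ on
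$B$. Hence evaluation at $x'$ defines a map of norm $\le1$ on $B\otimes_kk'$. The
inclusion $B\otimes_kk'\to\cO(K)\otimes_kk'$ is an isometry by
\cite[Proposition 17.4]{NFA}. It follows that
$\abs{f(x')}\le\norm{f|_{K_{k'}}}$ for $f\in\cO(V)\otimes_kk'$, and by
continuity for all $f\in\cO(V_{k'})$. Applying this to $f^l$, taking $l$-th roots
and letting $l\to\infty$ gives $\abs{f(x')}\le\norm f_{K_{k'}}$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $X$ be a space without boundary which has an affinoid exhaustion. Then $X$ is
Stein if and only if $H(K)$ is relatively compact in $X$ for every affinoid
domain $K$.
\end{lem}
\begin{proof}
Let $(U_j)$ be a Stein exhaustion and let $K\subset U_i$. Any affinoid domain
$V\supset K$ lies in some $U_l$ with $l\ge i$. By Lemma \ref{lem:hulls}
\textit{(i)} we get
$\widehat K_V\subset\widehat K_{U_l}=\widehat K_{U_i}\subset U_i$.

Conversely, let $(V_j)$ be an affinoid exhaustion. Passing to a subsequence we
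may assume $H(V_j)\subset\inte V_{j+1}$. Lemma \ref{lem:hulls} \textit{(ii)},
applied to $Z=V_{j+2}\setminus\inte V_{j+1}$, gives a Weierstrass domain $U_j$ of
$V_{j+2}$ with $V_j\subset U_j\subset\inte V_{j+1}$. Then
$$U_j\subset\inte V_{j+1}\subset U_{j+1}\subset V_{j+2}.$$
The inequalities which define $U_j$ in $V_{j+2}$ also define it in $U_{j+1}$, so
$(U_j)$ is a Stein exhaustion.
\end{proof}

\section{Preliminary results on determinants}
In this section $X$ is a smooth space without boundary of pure dimension $n\ge1$,
and $K,L$ are non-empty affinoid domains with $K\subset\inte L$. As they are
reduced, their supremum norms are complete and define the affinoid topologies
(cf.\ \cite[6.2.4, Theorem 1]{BGR}).

\begin{lem}\label{lem:noether}
There is a finite homomorphism $k\langle T_1,\dots,T_n\rangle\to\cO(L)$ such that
$\norm{T_i}_K<1$ for all $i$.
\end{lem}
\begin{proof}
Noether normalisation provides a finite homomorphism, and $\norm{T_i}_L\le1$.
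Since $X$ has no boundary, every $x\in K$ is an interior point of $L$ in the
sense of \cite[2.5]{Ber}. This implies that the class of $T_i(x)$ in the residue
field of $\mathcal H(x)$ is algebraic over the residue field of $k$ (cf.\
\cite[Proposition 2.5.2]{Ber}). So there is a monic polynomial $Q$ with
coefficients of absolute value $\le1$ such that $\abs{Q(T_i)}<1$ at $x$, and
hence near $x$. By compactness a finite product $Q_i$ of such polynomials
satisfies $\norm{Q_i(T_i)}_K<1$. The endomorphism $T_i\mapsto Q_i(T_i)$ of
$k\langle T_1,\dots,T_n\rangle$ is finite, and we compose with it.
\end{proof}

\begin{defn}
A \textbf{triangular system} of length $M$ consists of functions
$u_1,\dots,u_M\in\cO(L)$ and linear forms
$\lambda_1,\dots,\lambda_M\colon\cO(K)\to k$ such that
$$\abs{\lambda_a(f)}\le\norm f_K\ \text{ for all }f,\qquad
\lambda_a(u_a)=1,\qquad \lambda_a(u_b)=0\ \text{ for }a<b.$$
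Its \textbf{size} is $\max_b\norm{u_b}_L$.
\end{defn}

\begin{lem}\label{lem:det}
There are an integer $r\ge1$ and real numbers $C_0>0$ and $0<\rho<1$ with the
following property. For every integer $d\ge1$, every triangular system of length
$M\ge2rd^n$ has size at least $C_0^{-1}\rho^{-d/2}$.
\end{lem}
\begin{proof}
Take $T_1,\dots,T_n$ from Lemma \ref{lem:noether} and choose $\rho\in(0,1)$ with
$\norm{T_i}_K\le\rho$. Let $\beta_1,\dots,\beta_r$ generate $\cO(L)$ as a module
over $k\langle T_1,\dots,T_n\rangle$, with $\norm{\beta_l}_L\le1$. By the open
mapping theorem there is $C_0$ such that every $u\in\cO(L)$ has a convergent
expansion
$$u=\sum_{l,\alpha}c_{l,\alpha}\beta_lT^\alpha,\qquad
c_{l,\alpha}\in k,\quad\abs{c_{l,\alpha}}\le C_0\norm u_L.$$

Consider a triangular system of length $M$ and size $B$. We insert these
expansions into $1=\det(\lambda_a(u_b))$ and expand by multilinearity. The terms
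are indexed by sequences $(l_b,\alpha_b)_{1\le b\le M}$. A term vanishes if two
of these pairs coincide, and otherwise its absolute value is at most
$(C_0B)^M\prod_b\rho^{\abs{\alpha_b}}$. There are at most $rd^n\le M/2$ pairs
$(l,\alpha)$ with $\abs\alpha<d$. Hence $\sum_b\abs{\alpha_b}\ge dM/2$ in every
non-zero term, and we obtain $1\le(C_0B\rho^{d/2})^M$.
\end{proof}

\section{Hulls in \'etale spaces over affine space}\label{sec:hulls}
In this section $X$ is a space without boundary and
$z=(z_1,\dots,z_n)\colon X\to\bA^n$ is an \'etale morphism, with $n\ge1$. We show
that a hull which leaves an affinoid domain gives rise to long triangular systems
of small size.

\subsection{Taylor series}
Let $V$ be an affinoid space which is \'etale over $\bA^n$. By the infinitesimal
lifting property there is a unique continuous homomorphism of $k$-algebras
$$\tau\colon\cO(V)\to\cO(V)[[s_1,\dots,s_n]],\qquad
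\tau(f)=\sum_{\alpha\in\NN_0^n}\partial^{[\alpha]}(f)s^\alpha,$$
with $\partial^{[0]}(f)=f$ and $\tau(z_i)=z_i+s_i$. By uniqueness of infinitesimal
lifts, the operators $\partial^{[\alpha]}$ commute with pullback along morphisms
over $\bA^n$ between such spaces. On a polydisc they are the usual Hasse
derivatives.

\begin{lem}[Cauchy estimate]\label{lem:cauchy}
For every affinoid domain $V\subset X$ there is $\delta_0>0$ such that
$\norm{\partial^{[\alpha]}f}_V\le\delta_0^{-\abs\alpha}\norm f_V$ for all
$f\in\cO(V)$ and all $\alpha$.
\end{lem}
\begin{proof}
We may rescale $z$, and we may replace $V$ by the members of a finite affinoid
cover. We can therefore assume
$$A:=\cO(V)=k\langle z_1,\dots,z_n,y_1,\dots,y_l\rangle/(F_1,\dots,F_l),$$
where $\det(\partial F_i/\partial y_j)$ is a unit of $A$ (cf.\
\cite[Proposition 1.7.1]{Huber}). By the implicit function theorem over the
Banach algebra $A$, for sufficiently small $\delta_0\in\abs{k^\times}$ the system
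$F(z+s,y+v)=0$ has a solution $v=v(s)$ with $v(0)=0$ whose components are
analytic and bounded by $1$ on $V\times\{\abs{s_i}\le\delta_0\}$. Thus
$(z,y)\mapsto(z+s,y+v)$ defines a morphism
$V\times\{\abs{s_i}\le\delta_0\}\to V$. By uniqueness the pullback along this
morphism is $\tau$. Pullback does not increase supremum norms, so
$\max_\alpha\norm{\partial^{[\alpha]}f}_V\,\delta_0^{\abs\alpha}\le\norm f_V$.
\end{proof}

For the rest of this section we fix non-empty affinoid domains $K,L\subset X$
with $K\subset\inte L$, and we rescale $z$ so that $\norm{z_i}_L\le1$. We choose
$\delta_0$ such that Lemma \ref{lem:cauchy} holds for both $K$ and $L$, and
$\varpi\in k^\times$ with
$$\delta:=\abs\varpi<\min(1,\delta_0).$$

\begin{defn}
A \textbf{jump} is a triple $(V',V,x)$ consisting of affinoid domains
$L\subset V'\subset V$ of $X$ and a $k$-rational point
$x\in\widehat K_V\setminus V'$.
\end{defn}

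Given a jump we put $a:=z(x)\in k^n$ and $w_i:=(z_i-a_i)/\varpi$. As $x$ lies in
the hull of $K$ we have $\abs{a_i}\le1$, and hence
\begin{equation}\label{eq:w}
\norm{w_i}_L\le\delta^{-1}.
\end{equation}
Let $\Delta\subset\bA^n$ be the closed polydisc with centre $a$ and radius
$\delta$, so that $\cO(\Delta)=k\langle w_1,\dots,w_n\rangle$. The next lemma is
the non-archimedean form of the argument of Cartan and Thullen \cite{CT}.

\begin{lem}\label{lem:disc}
Let $(V',V,x)$ be a jump. There is a section $\sigma\colon\Delta\to V$ of $z$
with $\sigma(a)=x$ such that
\begin{enumerate}[(i)]
\item $\norm{\sigma^*f}_\Delta\le\norm f_K$ for all $f\in\cO(V)$,
\item $\sigma(\Delta)$ is disjoint from $\widehat L_{V'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\in\cO(V)$. Since $\partial^{[\alpha]}f\in\cO(V)$ and $x\in\widehat K_V$,
we have
$$\abs{\partial^{[\alpha]}f(x)}\le\norm{\partial^{[\alpha]}f}_K
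\le\delta_0^{-\abs\alpha}\norm f_K.$$
Therefore $f\mapsto\sum_\alpha\partial^{[\alpha]}f(x)(z-a)^\alpha$ is a
homomorphism $\cO(V)\to\cO(\Delta)$ which sends $z_i$ to $z_i$. It defines a
section $\sigma$ through $x$ which satisfies \textit{(i)}.

Suppose that $y=\sigma(b)$ lies in $\widehat L_{V'}$ for some $b\in\Delta$. For
$f\in\cO(V')$ we get in the same way
$\abs{\partial^{[\alpha]}f(y)}\le\delta_0^{-\abs\alpha}\norm f_L$. As
$\abs{a_i-z_i(y)}\le\delta$, the formula
$$\chi(f):=\sum_\alpha\partial^{[\alpha]}f(y)\,(a-z(y))^\alpha$$
defines a bounded homomorphism $\chi\colon\cO(V')\to\mathcal H(y)$, and hence a
point of $V'$. Now let $f\in\cO(V)$. We have $\mathcal H(y)=\mathcal H(b)$ and
$\partial^{[\alpha]}f(y)=\partial^{[\alpha]}(\sigma^*f)(b)$. Taylor's formula on
$\Delta$ gives $\chi(f)=(\sigma^*f)(a)=f(x)$. So the point defined by $\chi$ is
$x$, contrary to $x\notin V'$.
\end{proof}

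\subsection{Division}
For $m\ge1$ we write $I_m:=\{0,\dots,m-1\}^n$. In the following lemma it is
essential that the constant depending on the jump is not raised to the $m$-th
power.

\begin{lem}\label{lem:division}
Let $(V',V,x)$ be a jump. There are a Weierstrass domain $U$ of $V'$ containing
$L$ and a constant $C>0$ such that for every $m\ge1$ one can find
$e_m\in\cO(V)$ and $g_1,\dots,g_n\in\cO(U)$ with
\begin{enumerate}[(i)]
\item $\sigma^*e_m\equiv1$ modulo the ideal $(w_1^m,\dots,w_n^m)$ of
$\cO(\Delta)$,
\item $e_m=\sum_iw_i^mg_i$ on $U$,
\item $\norm{g_i}_L\le C\delta^{-nm}$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:disc} \textit{(ii)} and Lemma \ref{lem:hulls} \textit{(ii)}
there is a Weierstrass domain $U$ of $V'$ which contains $L$ and does not meet
$\sigma(\Delta)$. Let $V_0$ and $U_0$ be the Weierstrass domains of $V$ and $U$
defined by $\abs{w_1},\dots,\abs{w_n}\le1$. Then $\sigma$ is a section of the
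\'etale morphism $V_0\to\Delta$. The kernel $J$ of
$\sigma^*\colon\cO(V_0)\to\cO(\Delta)$ is finitely generated and satisfies
$J/J^2\cong\sigma^*\Omega^1_{V_0/\Delta}=0$. Hence $J=(1-e)$ for an idempotent
$e\in\cO(V_0)$, which is $1$ on $\sigma(\Delta)$ and $0$ elsewhere. In particular
$e|_{U_0}=0$.

Using \eqref{eq:weier} we lift $e$ to a series
$\tilde e=\sum_\alpha c_\alpha t^\alpha\in\cO(V)\langle t_1,\dots,t_n\rangle$.
Since $e|_{U_0}=0$, there are series
$h_i=\sum_\alpha h_{i,\alpha}t^\alpha\in\cO(U)\langle t_1,\dots,t_n\rangle$ with
\begin{equation}\label{eq:e}
\tilde e=\sum_i(w_i-t_i)h_i.
\end{equation}
Let $C>0$ be an upper bound for all the norms $\norm{h_{i,\alpha}}_L$. None of
these choices depends on $m$.

Put $e_m:=\sum_{\alpha\in I_m}c_\alpha w^\alpha$. In $\cO(\Delta)$ we have
$1=\sigma^*e=\sum_\alpha\sigma^*(c_\alpha)w^\alpha$, and the terms with
$\alpha\notin I_m$ lie in the closed ideal $(w_1^m,\dots,w_n^m)$. This proves
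\textit{(i)}. Now apply to \eqref{eq:e} the continuous $\cO(U)$-linear map which
sends $t^\alpha$ to $w^\alpha$ for $\alpha\in I_m$ and to $0$ otherwise. The left
side becomes $e_m$. The element $(w_i-t_i)t^\alpha$ is sent to $w_iw^\alpha$ if
$\alpha\in I_m$ and $\alpha_i=m-1$, and to $0$ in all other cases. So
\textit{(ii)} holds with
$$g_i:=\sum_{\alpha\in I_m,\ \alpha_i=m-1}h_{i,\alpha}\prod_{l\ne i}w_l^{\alpha_l},$$
and \textit{(iii)} follows from \eqref{eq:w}.
\end{proof}

\subsection{Counting jumps}
For an affinoid domain $V\supset K$ let $E(V)$ be the closure of the image of
$\cO(V)$ in $\cO(K)$. These spaces decrease as $V$ grows. In this subsection we
assume that $k$ is spherically complete, so that the Hahn--Banach theorem holds
for normed $k$-vector spaces (cf.\ \cite[Proposition 9.2]{NFA}).

\begin{lem}\label{lem:system}
Let $(V',V,x)$ be a jump. There is $C>0$ such that for every $m\ge1$ there exists
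a triangular system $(u_b,\lambda_b)_b$ of length $\lceil m^n/n\rceil$ and size
at most $C\delta^{-(2n+1)m}$ which satisfies
$$u_b|_K\in E(V')\quad\text{and}\quad\lambda_b(E(V))=0\quad\text{for all }b.$$
\end{lem}
\begin{proof}
Take $U,C,e_m,g_i$ from Lemma \ref{lem:division}. Let $P$ be the $k$-vector space
with basis $(w^\alpha)_{\alpha\in I_m}$. It has dimension $m^n$, and for $p\in P$
the norm $\norm p_\Delta$ is the largest absolute value of a coefficient. We
claim that
\begin{equation}\label{eq:gap}
\norm p_\Delta\le\max_i\dist(\varpi^{-m}pg_i,E(V))\qquad\text{for all }p\in P,
\end{equation}
where the distance is taken with respect to $\norm\cdot_K$. Indeed, let
$f_1,\dots,f_n\in\cO(V)$ and set
$$F:=pe_m-\sum_i(\varpi w_i)^mf_i\in\cO(V).$$
By Lemma \ref{lem:division} \textit{(i)} the series $\sigma^*F$ and $p$ have the
same coefficient of $w^\alpha$ for every $\alpha\in I_m$. Together with Lemma
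\ref{lem:disc} \textit{(i)} this gives
$\norm p_\Delta\le\norm{\sigma^*F}_\Delta\le\norm F_K$. On $K$ we have
$$F=\sum_i(\varpi w_i)^m(\varpi^{-m}pg_i-f_i)$$
and $\norm{\varpi w_i}_K\le1$. Hence
$\norm p_\Delta\le\max_i\norm{\varpi^{-m}pg_i-f_i}_K$, which proves
\eqref{eq:gap}.

We construct the system inductively. Let $b\le\lceil m^n/n\rceil$ and suppose
that $\lambda_1,\dots,\lambda_{b-1}$ have been chosen. The equations
$$\lambda_l(pg_i)=0\qquad(1\le l<b,\ 1\le i\le n)$$
are $n(b-1)<m^n$ linear conditions on $p\in P$. So they have a solution with
$\norm p_\Delta=1$. By \eqref{eq:gap} there is an index $i$ such that
$u_b:=\varpi^{-m}pg_i$ has distance at least $1$ from $E(V)$. The Hahn--Banach
theorem provides a linear form $\lambda_b$ on $\cO(K)$ of norm $\le1$ which
vanishes on $E(V)$ and sends $u_b$ to $1$. By the choice of $p$ we have
$\lambda_l(u_b)=0$ for $l<b$. Moreover $u_b\in\cO(U)$ and $\cO(V')$ has dense
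image in $\cO(U)$, so $u_b|_K\in E(V')$. Finally $\norm p_L\le\delta^{-nm}$ by
\eqref{eq:w}, and therefore $\norm{u_b}_L\le C\delta^{-(2n+1)m}$.
\end{proof}

\begin{thm}\label{thm:jumps}
Let $r$ and $\rho$ be as in Lemma \ref{lem:det}, let $q$ be a positive integer
with $\rho^{q/2}<\delta^{2n+1}$, and put $N:=2rnq^n$. Then there is no chain of
$N$ consecutive jumps
$$(V_1,V_2,x_1),\ (V_2,V_3,x_2),\ \dots,\ (V_N,V_{N+1},x_N).$$
\end{thm}
\begin{proof}
Suppose that such a chain exists, and let $C$ be the largest of the $N$ constants
from Lemma \ref{lem:system}. For a given $m$ we concatenate the $N$ triangular
systems of that lemma in the order of the chain. If $j<j'$, then the linear forms
of the $j$-th system vanish on $E(V_{j+1})\supset E(V_{j'})$, and hence on the
functions of the $j'$-th system. So the concatenation is again a triangular
system. Its length is at least $Nm^n/n=2r(qm)^n$. Lemma \ref{lem:det} with $d=qm$
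yields
$$C_0^{-1}\rho^{-qm/2}\le C\delta^{-(2n+1)m}.$$
Taking $m$-th roots and letting $m\to\infty$ we get
$\delta^{2n+1}\le\rho^{q/2}$, contrary to the choice of $q$.
\end{proof}

\section{Applications}
The field $k$ is again arbitrary. Throughout this section $X$ is a space without
boundary which has an affinoid exhaustion.

\subsection{Affine space}
\begin{thm}\label{thm:affine}
If there is an \'etale morphism $X\to\bA^n$, then $X$ is Stein.
\end{thm}
\begin{proof}
For $n=0$ the space is discrete and every affinoid exhaustion is a Stein
exhaustion. Let $n\ge1$ and suppose that $X$ is not Stein. By Lemma
\ref{lem:criterion} there is an affinoid domain $K$ such that $H(K)$ is not
relatively compact. Choose an affinoid domain $L$ with $K\subset\inte L$ and put
$V_1:=L$. Given $V_j$, there is a point $x_j\in H(K)\setminus V_j$. By Lemma
\ref{lem:hulls} \textit{(i)} it lies in $\widehat K_{V_{j+1}}$ for a sufficiently
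large affinoid domain $V_{j+1}\supset V_j$.

Let $k'$ be a complete extension of $k$ into which all the fields
$\mathcal H(x_j)$ embed isometrically over $k$. After enlarging it we may assume
that $k'$ is spherically complete (cf.\ \cite[Theorem 4.49]{vR}). Each $x_j$
lifts to a $k'$-rational point $x_j'$ of $X_{k'}$. By Lemma \ref{lem:hulls}
\textit{(iii)} the triples $(V_{j,k'},V_{j+1,k'},x_j')$ form an infinite chain of
jumps for $K_{k'}\subset\inte L_{k'}$. This contradicts Theorem \ref{thm:jumps}
for $X_{k'}$.
\end{proof}

\subsection{Smooth Stein spaces}
Since Theorem \ref{thm:affine} does not require the morphism to be injective, we
can avoid tubular neighbourhoods. We first prove an intrinsic criterion.

\begin{thm}\label{thm:split}
Suppose that $X$ is smooth and that there are $z_1,\dots,z_N\in\cO(X)$ such that
$(dz_1,\dots,dz_N)\colon\cO_X^N\to\Omega^1_X$ is a split surjection. Then $X$ is
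Stein.
\end{thm}
\begin{proof}
Dualising gives a decomposition $\cO_X^N=\mathcal T_X\oplus\mathcal N$, where the
tangent sheaf $\mathcal T_X$ is embedded by $dz$. Let $W\subset X\times\bA^N$ be
the total space of $\mathcal N$. It is a closed subspace, smooth of pure
dimension $N$. Consider
$$\zeta\colon W\to\bA^N,\qquad(x,v)\mapsto z(x)+v.$$
The determinant of $\mathcal T_W$ is the pullback of
$\det(\mathcal T_X\oplus\mathcal N)$, which is trivial. So the Jacobian
determinant of $\zeta$ is a function $J\in\cO(W)$. Along the zero section the
differential of $\zeta$ is the isomorphism
$\mathcal T_X\oplus\mathcal N\to\cO_X^N$, and hence $J$ has no zero there.

The open subspace $X':=\{J\ne0\}$ of $W$ is \'etale over $\bA^N$. It is
isomorphic to the closed subspace $\{Jy=1\}$ of $W\times\bA^1$, so it has an
affinoid exhaustion by Remark \ref{rem:exh} \textit{(iii)}. By Theorem
\ref{thm:affine} it is Stein. The zero section identifies $X$ with a closed
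subspace of $X'$, and so $X$ is Stein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi\colon X\to Y$ be \'etale, let $(Y_i)$ be a Stein exhaustion of $Y$ and
let $(V_j)$ be an affinoid exhaustion of $X$. We first note the following. If $Z$
is a Weierstrass domain of some $Y_i$ and $V\subset X$ is an affinoid domain,
then $V\cap\pi^{-1}(Z)$ is a Weierstrass domain of $V$. Indeed
$\pi(V)\subset Y_l$ for some $l\ge i$, and $Z$ is a Weierstrass domain of $Y_l$.

Let $K\subset X$ be an affinoid domain. Choose $i$ with $\pi(K)\subset Y_i$ and
functions $f_1,\dots,f_s\in\cO(Y_{i+1})$ which define $Y_i$. For $c\ge1$ write
$Y(c):=\{y\in Y_{i+1}\mid\max_l\abs{f_l(y)}\le c\}$. By compactness there is
$c>1$ with $Y(c)\subset\inte Y_{i+1}$. Then
$$Y^\circ:=\{y\in Y_{i+1}\mid\max\nolimits_l\abs{f_l(y)}<c\}$$
is open in $Y$. The open subspace $X^\circ:=\pi^{-1}(Y^\circ)$ has the affinoid
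exhaustion $V_j\cap\pi^{-1}(Y(c_j))$, where $1<c_1<c_2<\dots$ lie in
$\sqrt{\abs{k^\times}}$ and tend to $c$.

Since $Y_{i+1}$ is a smooth affinoid space, $\Omega^1(Y_{i+1})$ is a projective
module generated by the differentials of finitely many functions. Their pullbacks
to $X^\circ$ satisfy the hypothesis of Theorem \ref{thm:split}, so $X^\circ$ is
Stein. By Lemma \ref{lem:criterion} the hulls of $K$ in the affinoid domains of
$X^\circ$ lie in one compact set. Now let $V\supset K$ be any affinoid domain of
$X$. Its Weierstrass domain $V\cap\pi^{-1}(Y_i)$ contains $K$ and lies in
$X^\circ$. By Lemma \ref{lem:hulls} \textit{(i)} the hull $\widehat K_V$ lies in
the same compact set. We conclude by Lemma \ref{lem:criterion}.
\end{proof}

Corollary \ref{cor:BS} follows from Theorem \ref{thm:main}, Remark \ref{rem:exh}
\textit{(ii)} and Theorem \ref{thm:kiehl}. In the presence of singularities we
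get the following.

\begin{cor}\label{cor:singular}
Let $\pi\colon X\to Y$ be an \'etale morphism to an arbitrary Stein space and let
$h\in\cO(Y)$ vanish on the non-smooth locus of $Y$. Then the open subspace
$\{\pi^*h\ne0\}$ of $X$ is Stein.
\end{cor}
\begin{proof}
The spaces $\{h\ne0\}$ and $\{\pi^*h\ne0\}$ are isomorphic to closed subspaces of
$Y\times\bA^1$ and $X\times\bA^1$. By Remark \ref{rem:exh} \textit{(iii)} we can
apply Theorem \ref{thm:main} to them.
\end{proof}

We do not know whether $X$ itself is Stein in this situation.

\subsection{Projective space}
\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $X\to\PP^n$ be \'etale and consider the $\GG_m$-torsor
$$\psi\colon X':=X\times_{\PP^n}(\bA^{n+1}\setminus\{0\})\to X.$$
Over an affinoid domain $V\subset X$ it is the analytification of an affine
$\cO(V)$-scheme of finite type, and hence a closed subspace of some
$V\times\bA^N$. By Remark \ref{rem:exh} \textit{(i)} the space $X'$ has an
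affinoid exhaustion. It is \'etale over $\bA^{n+1}$, so it is Stein by Theorem
\ref{thm:affine}.

Let $K\subset X$ be an affinoid domain, and let $K'\subset\psi^{-1}(K)$ be the
compact set on which the coordinates of $\bA^{n+1}$ satisfy
$\max_i\abs{v_i}=1$. Choose a member $U$ of a Stein exhaustion of $X'$ with
$K'\subset U$. By Lemma \ref{lem:criterion} it suffices to prove
$H(K)\subset\psi(U)$.

Suppose that $x\in\widehat K_V\setminus\psi(U)$ for some $V$. By Lemma
\ref{lem:hulls} \textit{(iii)} we may extend $k$ and assume that $x$ is
$k$-rational. Then $\psi^{-1}(x)$ is a closed analytic subspace of $X'$ which is
disjoint from $U$. Theorem \ref{thm:kiehl}, applied to its ideal sheaf, gives
$F\in\cO(X')$ which vanishes on $\psi^{-1}(x)$ and satisfies $\norm{F-1}_U<1$.
Locally on $X$ we can expand $F$ as a Laurent series in the fibre coordinate. The
constant term does not depend on the trivialisation, so it is a function
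$F_0\in\cO(X)$. We have $F_0(x)=0$. The fibres of $K'\to K$ are circles, and
therefore $\norm{F_0-1}_K\le\norm{F-1}_{K'}<1$. The function $F_0-1$ now
contradicts $x\in\widehat K_V$.
\end{proof}

\section{Unions which are not Stein}
The two constructions in this section are due to Forn{\ae}ss over $\CC$ (cf.\
\cite{For76,For77}). We verify them over $k$. In both cases $X$ is an increasing
union of Stein open subsets $X_j$, and $K\subset X_1$ is an affinoid domain. For
every $j$ there is a closed disc in $X$ whose boundary circle lies in $K$ and
whose centre lies outside $X_j$. By the maximum principle the centres belong to
$H(K)$. Hence $H(K)$ is not relatively compact, and $X$ is not Stein by Lemma
\ref{lem:criterion}.

\subsection{A union of affine surfaces}
Choose distinct elements $a_1,a_2,\dots\in k$ of absolute value $\le1$. Let
$X_j\subset\bA^3$ be the smooth surface
$$uv=(t-a_1)\cdots(t-a_j).$$
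The map $(u,v,t)\mapsto(u,(t-a_{j+1})v,t)$ identifies $X_j$ with the complement
of the line $\{u=0,\ t=a_{j+1}\}$ in $X_{j+1}$. Let $X$ be the union along these
open immersions and let $K:=\{\abs u=1,\ \abs t\le1\}$. The disc
$\{(u,0,a_{j+1})\mid\abs u\le1\}\subset X_{j+1}$ has its boundary in $K$ and its
centre outside $X_j$. The functions $u$ and $t$ define a morphism $X\to\bA^2$
which is an isomorphism over $\{u\ne0\}$. So a morphism which is only generically
\'etale does not suffice in Theorem \ref{thm:main}.

\subsection{A union of polydiscs}
Consider Wermer's map \cite{Wermer}
$$\phi(x,y,z)=(a,b,c):=(x,\ xy+z,\ y(xy+2z-1))$$
on $\Omega:=\bA^2\times\{\abs z<1\}$. One has $ac-b^2+b=z-z^2$, and
$z\mapsto z-z^2$ is an automorphism of the open unit disc. So this equation
defines $z$ as an analytic function on
$\Omega':=\{\abs{ac-b^2+b}<1\}\subset\bA^3$, and there $ac=(b-z)(b+z-1)$. The
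formulas $y=(b-z)/a$ and $y=c/(b+z-1)$ show that $\phi$ is an isomorphism from
$\Omega$ onto $\Omega'\setminus\{a=0,\ b+z=1\}$. The circle
$\{(t,t^{-1},0)\mid\abs t=1\}$ is mapped onto the boundary of the disc
$\{(t,1,0)\mid\abs t\le1\}$, whose centre does not lie in $\phi(\Omega)$.

Let $X_1\subset\bA^3$ be an open polydisc and $K\subset X_1$ a closed polydisc,
both centred at the origin. Suppose that we have constructed an open polydisc
$X_j$ with an open immersion $X_1\to X_j$. The image of $K$ contains a small
polydisc around a $k$-rational point. Hence a translation followed by a rescaling
of the three coordinates gives an automorphism $\gamma$ of $\bA^3$ such that
$\gamma(X_j)\subset\Omega$ and such that $\gamma(K)$ contains the circle above.
Let $X_{j+1}$ be an open polydisc which contains the bounded set
$\phi\gamma(X_j)$ and the disc above, and embed $X_j$ into $X_{j+1}$ by
$\phi\gamma$. The resulting increasing union of three-dimensional open polydiscs
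is not Stein. By Theorems \ref{thm:main} and \ref{thm:proj} it admits no \'etale
morphism to a smooth Stein space or to $\PP^3$.

\end{document}
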